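\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}
\title[Exponential multiplicity for constant $Q$-curvature]{Exponential multiplicity for constant $Q$-curvature conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed manifold of dimension at least three, or a closed surface of nonpositive Euler characteristic, and let $(X,h)$ be a closed positive Einstein manifold of dimension at least three. We prove that for an open and dense set of metrics $g$ on $M$, every $\delta>0$ and all small $\ep$, the conformal class of $g+\ep^2h$ contains at least $\exp(\ep^{-2+\delta})$ pairwise non-homothetic metrics of constant $Q$-curvature. The same holds for constant scalar curvature. On surfaces the exponent $2$ is optimal for bounded, uniformly separated families of solutions.
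\end{abstract}
\maketitle

\section{Introduction}

Let $(\mathbf M,\g)$ be a closed Riemannian manifold of dimension $N\geq5$, with Schouten tensor $A$ and $J=\operatorname{tr}A$. Its $Q$-curvature and its Paneitz operator are
\[
Q_\g=-\Delta J-2|A|^2+\frac N2J^2,\qquad
P_\g u=\Delta^2u+\diver\big(4A(\nabla u)-(N-2)J\nabla u\big)+\frac{N-4}2Q_\g u .
\]
Up to scaling, the conformal metrics of constant positive $Q$-curvature are the metrics $u^{4/(N-4)}\g$ where $u$ is a positive solution of the Paneitz-Branson equation
\begin{equation}\label{PB}
P_\g u=u^{\frac{N+4}{N-4}} .
\end{equation}

Matthew Gursky and Andrea Malchiodi \cite{GM} proved a maximum principle for $P_\g$, and solved \eqref{PB}, when $\scal_\g\geq0$, $Q_\g\geq0$ and $Q_\g\not\equiv0$. Fengbo Hang and Paul Yang \cite{HY} replaced the first condition by the positivity of the Yamabe constant. The solution is unique on a positive Einstein manifold other than the round sphere, by a theorem of J\'er\^ome V\'etois \cite{V}. Under positivity assumptions, and off the round sphere, the set of solutions is compact for $N\leq24$ \cite{GKW}. It can be noncompact for $N\geq25$ \cite{WZ}.

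The basic examples with several solutions are the products $(M^n\times X^m,g+\ep^2h)$, where $h$ is a positive Einstein metric and $\ep$ is small. Renato Bettiol, Paolo Piccione and Yannick Sire \cite{BPS} found bifurcation of solutions in collapsing families. Jurgen Julio-Batalla and Jimmy Petean \cite{JP} followed global branches on products of Einstein manifolds. For an arbitrary metric $g$, Salom\'on Alarc\'on, Jimmy Petean and Carolina Rey \cite{APR} obtained $\mathrm{Cat}(M)$ solutions, where $\mathrm{Cat}$ is the Lusternik-Schnirelmann category. Solutions concentrating at a point are studied in \cite{AMMR}. For the Yamabe equation on such products see \cite{P,RR}. For the related Neumann problem $\ep^2\Delta u-u+u^p=0$ on a domain of $\re^n$, the number of solutions found in \cite{LNW,AWZ} is at most of order $\ep^{-n}$.

None of these lower bounds grows faster than a power of $1/\ep$. For the Yamabe equation on $S^1\times S^m$ the true growth is linear \cite{S}. We show that the situation is very different once $n\geq2$. All manifolds are assumed to be connected.

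\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\geq2$. There is a nonempty open set $\mathcal U$ of smooth metrics on $M$, which is $C^\infty$-dense if $M$ is not $S^2$ or $\re P^2$, with the following property. Let $g\in\mathcal U$ and let $(X,h)$ be a closed $m$-dimensional Einstein manifold with positive Einstein constant. Assume that $m\geq3$, or that $m=2$ and $n\geq7$. Then for every $\delta>0$ there is $\ep_0>0$ such that, for all $\ep\in(0,\ep_0)$, the conformal class of $g+\ep^2h$ contains at least
\[
\exp\big(\ep^{-2+\delta}\big)
\]
pairwise non-homothetic metrics of constant positive $Q$-curvature.
\end{theorem}

The hypotheses on $X$ are those of \cite{APR}. The set $\mathcal U$ is explicit: it consists of the metrics which have a closed geodesic and an orthogonal chord as in Definition \ref{scaffold}. The proof applies to the Yamabe equation as well.

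\begin{theorem}\label{yamabe}
Let $g\in\mathcal U$ and let $(X,h)$ be a closed manifold of constant positive scalar curvature. For every $\delta>0$ and all small $\ep$, the conformal class of $g+\ep^2h$ contains at least $\exp(\ep^{-2+\delta})$ pairwise non-homothetic metrics of constant scalar curvature.
\end{theorem}

Our solutions are functions on $M$. In the normalization of Section \ref{s2} they are uniformly bounded, and they stay a definite distance apart. For such families the growth rate on surfaces is determined.

\begin{corollary}\label{sharp}
In either theorem let $n=2$. Let $\mathcal N(\ep)$ be the largest cardinality of a set of positive solutions of \eqref{eq} which are bounded by $A_0$ and have mutual $L^\infty$-distances at least $\rho$. If $A_0$ is large and $\rho>0$ is small, then
\[
\lim_{\ep\to0}\frac{\log\log\mathcal N(\ep)}{\log(1/\ep)}=2 .
\]
\end{corollary}

For $n\geq3$ the corresponding upper bound is $\exp(C\ep^{-n})$, and we do not close the gap. The argument needs a nondegenerate closed geodesic, so it does not cover the round sphere or flat tori.

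The solutions have many peaks, which attract each other. A row of equally spaced peaks along a geodesic behaves like a string under tension, and the tension decreases exponentially with the spacing. We lay a strong string along a closed geodesic and attach two weaker parallel strings to it. We join these by many still weaker strings, and repeat the last step finitely many times. Each generation barely moves the previous ones, so the strings of the last generation can be inserted or omitted at will. Every choice gives a different solution.

Gluing along balanced graphs goes back to Nikolaos Kapouleas \cite{Ka} for surfaces of constant mean curvature; see \cite{BM} for chains of spheres along geodesics. For $\Delta u-u+u^p=0$ in Euclidean space, networks of peaks were built by Andrea Malchiodi \cite{Ma} and by Weiwei Ao, Monica Musso, Frank Pacard and Juncheng Wei \cite{AMPW}. Our fluxes are analogues of those in \cite{KKS}. What we add is the hierarchy of tensions. It lets us work on a curved manifold, with a number of junctions that is a power of $1/\ep$.

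In Section \ref{s2} we write the equation on $M$, and in Section \ref{s3} we study its limit on $\re^n$. Section \ref{s4} reduces the problem to a balance of forces between peaks. The set $\mathcal U$ is constructed in Section \ref{s5}, and the networks in Section \ref{s6}. In Section \ref{s7} we bring each network to equilibrium and count the solutions.

\section{The equation on the product manifold}\label{s2}

Let $N=n+m$, $\operatorname{Ric}_h=\Lambda_0h$ and $g_\ep=\ep^{-2}g$. The metric $g_\ep+h$ is homothetic to $g+\ep^2h$. On functions of $M$ its Paneitz operator is (see \cite[Section 2]{APR})
\[
P_\ep u=\Delta^2u-b\Delta u+au+\diver(S\nabla u)+(\ep^2V_1+\ep^4V_2)u .
\]
Here derivatives are taken in $g_\ep$, the endomorphism $S$ is a linear expression in the Ricci curvature of $g_\ep$, the functions $V_1,V_2$ do not depend on $\ep$, and
\[
b=\frac{(N^2-4N+8)m\Lambda_0}{2(N-1)(N-2)},\qquad
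a=\frac{(N-4)m\Lambda_0^2}{2(N-2)^2}\Big(\frac{N^3-4N^2+16N-16}{8(N-1)^2}\,m-2\Big).
\]
Our assumption on $m$ and $n$ gives $a>0$, and
\[
b^2-4a=\frac{4m\Lambda_0^2}{(N-2)^2}\Big(\frac{Nm}{(N-1)^2}+N-4\Big)>0 .
\]
After rescaling $h$ we can therefore assume that on $\re^n$
\[
P_0:=\Delta^2-b\Delta+a=(-\Delta+1)(-\Delta+\mu^2),\qquad \mu>1 .
\]
The exponent $p=\frac{N+4}{N-4}$ is subcritical in dimension $n$. We have to solve
\begin{equation}\label{eq}
P_\ep u=u_+^p\quad\text{on }(M,g_\ep).
\end{equation}
Two facts will be used.

\begin{itemize}
\item[(P1)] In normal coordinates $y$ of $g_\ep$ at any point, and for $|y|\leq\ep^{-1/2}$, we have $P_\ep=P_0+\ep^2P_2+\ep^3P_3$. The operators $P_2,P_3$ have order at most four and coefficients $O((1+|y|)^3)$. Moreover $P_2$ has polynomial coefficients and commutes with $y\mapsto-y$.
\item[(P2)] For small $\ep$, a nonzero solution of \eqref{eq} is smooth and positive.
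\end{itemize}
The first is the Taylor expansion of the metric. For the second, note that $g_\ep+h$ has positive scalar curvature and positive $Q$-curvature. By \cite[Theorem A]{GM}, a $C^4$ function with $P_\ep u\geq0$ is then positive or identically zero.

For Theorem \ref{yamabe} we rescale $h$ so that the Yamabe equation is \eqref{eq} with
\[
P_\ep=-\Delta+1+\tfrac{N-2}{4(N-1)}\ep^2\scal_g,\qquad p=\tfrac{N+2}{N-2}.
\]
Then (P1) and (P2) hold with $P_0=-\Delta+1$, and a nondegenerate ground state is provided by \cite{Kw}. We write the proofs in the fourth order case. In the second order case one omits the factor $-\Delta+\mu^2$ throughout.

\section{The limit equation on $\re^n$}\label{s3}

Let $G_\lambda$ be the fundamental solution of $-\Delta+\lambda^2$, and let $G=G_1*G_\mu=(G_1-G_\mu)/(\mu^2-1)$. We use the same letters for the convolution operators. The function $G$ is positive and strictly radially decreasing, and $\int e^{\alpha|y|}G<\infty$ for $\alpha<1$. In particular, $\phi=GP_0\phi$ whenever $\phi$ and $P_0\phi$ are $O(e^{\alpha|y|})$ with $\alpha<1$. Let $\Phi_\lambda$ be the spherical mean of $e^{\lambda y_1}$. For radial $\varrho$ we have
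\begin{equation}\label{radial}
G_\lambda\varrho(r)=G_\lambda(r)\int_{|y|<r}\Phi_\lambda\varrho+\Phi_\lambda(r)\int_{|y|>r}G_\lambda\varrho .
\end{equation}

Since $b>2\sqrt a$ and $p$ is subcritical, the equation $P_0U=U^p$ has a positive, radially decreasing solution $U\in H^2(\re^n)$, by \cite[Theorem 1.1]{BN}. We fix one. It is smooth and tends to zero at infinity, and $U=GU^p$ shows that $U'(r)<0$ for $r>0$. For each $t>0$ we have $U\leq tGU+C_tG\mathbf 1_B$ for some ball $B$. Iterating this inequality and using elliptic estimates, we get
\[
|\nabla^jU|\leq C_\alpha e^{-\alpha|y|}\qquad(0\leq j\leq4,\ \alpha<1).
\]

We need $U$ to be nondegenerate. In \cite{BCSN} this is shown for $n=1$ and for a small fourth order term, so we include a proof of this auxiliary fact. It pairs a second radial eigenfunction with the generator of dilations, as in \cite{Kw,FL}, and it uses a monotonicity property of totally positive kernels \cite{Kar}.

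\begin{lemma}\label{nondeg}
Let $P_0\phi-pU^{p-1}\phi=\varrho$, where $\varrho$ is bounded with compact support and $\phi=O(e^{\alpha|y|})$ for some $\alpha<1$. Then $\int\varrho\nabla U=0$. If $\varrho=0$, then $\phi$ is a linear combination of the $\partial_jU$.
\end{lemma}

\begin{proof}
Iterating $\phi=G(pU^{p-1}\phi+\varrho)$ shows that $\phi$ decays exponentially. Pairing the equation with $\nabla U$ gives the first claim.

Let $\varrho=0$. We may assume that $\phi$ is orthogonal to all $\partial_jU$. Let $y\mapsto\bar y$ be the reflection in $e^\perp$, where $|e|=1$. On odd functions, $G$ acts in the half-space $y\cdot e>0$ through the positive kernel $G(x-y)-G(x-\bar y)$. In that half-space $-\partial_eU$ is a positive solution of the linearized equation. By the Perron-Frobenius theorem the odd part of $\phi$ is a multiple of $\partial_eU$, and so it vanishes. Thus $\phi$ is radial.

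Consider $T\psi=U^{-1}G(U^p\psi)$ on the radial functions in $L^2(U^{p+1}dy)$. This operator is compact, self-adjoint and positive, it has a positive kernel, and $T1=1$. Let $\Lambda\in(0,1)$ be its largest eigenvalue on the functions of mean zero. Since $T(\phi/U)=p^{-1}\phi/U$, it suffices to show that $p\Lambda<1$.

Let $\varrho>0$ be radial and integrable, and let $\psi$ be bounded, radial and nonincreasing. By \eqref{radial}, the derivative of $G_\lambda(\varrho\psi)/G_\lambda\varrho$ is a positive multiple of
\[
(G_\lambda'\Phi_\lambda-G_\lambda\Phi_\lambda')(r)\int_{|x|<r}\int_{|y|>r}\Phi_\lambda(x)\varrho(x)G_\lambda(y)\varrho(y)\big(\psi(x)-\psi(y)\big)\leq0 .
\]
Applying this twice, we see that $T$ preserves nonincreasing functions. Indicators of balls span a dense subspace, so one of them, minus its mean, is not orthogonal to the $\Lambda$-eigenspace. Applying $\Lambda^{-j}T^j$ to it and letting $j\to\infty$, we obtain a nonincreasing eigenfunction $\psi$. It is smooth and nonconstant, $U\psi\in L^2$, and $\int U^{p+1}\psi=0$.

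Put $H=G_1+\mu^2G_\mu$. Since $H$ commutes with $G$, we have $\int U\psi\,HU^p=\Lambda^{-1}\int U^p\psi\,HU$. Therefore
\[
(\Lambda^{-1}-1)\int U^p\psi\,HU=-\frac12\iint H(x-y)U(x)U(y)\big(\psi(x)-\psi(y)\big)\big(U^{p-1}(x)-U^{p-1}(y)\big)<0 .
\]
Let $D=y\cdot\nabla$. Commuting $D$ with $P_0$ gives $DU=G(DU^p)+4U-2HU$. We pair this with $U^p\psi$ and get
\[
(1-p\Lambda)\int U^p\psi\,DU=-2\int U^p\psi\,HU>0 .
\]
Integration by parts gives $\int U^p\psi\,DU=-\frac1{p+1}\int U^{p+1}D\psi\geq0$. Hence $p\Lambda<1$.
\end{proof}

The next lemma gives the force between two peaks.

\begin{lemma}\label{force}
There are $c'>0$ and a smooth positive function $f$, with $f'/f\to-1$ at infinity, such that for $|z|\to\infty$
\[
\int U^p(y)\nabla U(y-z)\,dy=f(|z|)\Big(\frac z{|z|}+O(e^{-c'|z|})\Big).
\]
\end{lemma}

\begin{proof}
The integral equals $-\nabla(G\varrho)(z)$, where $\varrho=U^p*U^p$. This function is radial and $O(e^{-(1+2c')|y|})$ for some $c'>0$, and we may assume $1+2c'<\mu$. Then $\nabla G_\mu\varrho=O(e^{-(1+2c')|z|})$. By \eqref{radial}, $(G_1\varrho)'=G_1'\,\big(\int\Phi_1\varrho+O(e^{-c'r})\big)$. So we can take for $f$ a positive multiple of $-G_1'$.
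\end{proof}

\section{The reduction to a system of forces}\label{s4}

Fix $\theta\in(0,\frac1{10})$ and put $L=\log(1/\ep)$. Lengths are measured in $g_\ep$ unless we say otherwise. A \emph{configuration} is a family $\mathbf x=(x_i)$ of at least two points of $M$, called \emph{peaks}, with mutual distances $d_{ij}\geq\theta L/2$. All estimates hold for small $\ep$, uniformly in $\mathbf x$ and in the number of peaks.

Write $d_i=d(\cdot,x_i)$, and let $d'\leq d''$ be the two smallest of the $d_i$. Choose a smooth $\zeta:\re\to[0,1]$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. In normal coordinates $y\in T_{x_i}M$ put
\[
U_i=\zeta(L^2-|y|)U(y),\qquad Z_i=\zeta(-|y|^2)\,y,\qquad\text{and let}\quad W=\sum_iU_i .
\]
Let $\alpha\in[\frac12,1)$. A \emph{weight} is a positive function $w$ such that $\log w$ is $\alpha$-Lipschitz. We set
\[
\|\phi\|_w=\sup|\phi|/w,\qquad \|\phi\|_{4,w}=\sup_xw(x)^{-1}\|\phi\|_{W^{4,2n}(B(x,1))}.
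\]
The second norm controls three derivatives pointwise. We use the weights $w_1=e^{-\alpha d'}$ and $w_2=\ep^2+e^{-\alpha d''}$.

\begin{proposition}\label{LS}
Let $c_0=\theta\min\{1,p-1\}/8$. There are a function $u=W+\phi$ and vectors $c_i\in T_{x_i}M$, depending continuously on $\mathbf x$, such that
\[
P_\ep u-u_+^p=\sum_i\langle c_i,Z_i\rangle,\qquad\|\phi\|_{4,w_1}\leq C\ep^{c_0},\qquad\|\phi\|_{4,w_2}\leq C .
\]
\end{proposition}

\begin{proof}
Consider the linear problem
\[
P_\ep\phi-pW^{p-1}\phi=\varrho+\sum_i\langle c_i,Z_i\rangle,\qquad\int\phi Z_i\,dy=0\quad\text{for all }i.
\]
We claim that $\|\phi\|_{4,w}\leq C\|\varrho\|_w$ for every weight $w$. Pairing with $Z_i$ gives $|c_i|\leq Cw(x_i)(\|\phi\|_w+\|\varrho\|_w)$. By interior estimates it is then enough to bound $\|\phi\|_w$.

Suppose that along a sequence $\ep\to0$ we have $\|\phi\|_w=1$ and $\|\varrho\|_w\to0$. Take a point $z$ where $|\phi|=w$, and consider $\phi/w(z)$ in normal coordinates. A subsequence converges to a nonzero function on $\re^n$ which is $O(e^{\alpha|y|})$. If the distance from $z$ to the peaks tends to infinity, the limit solves $P_0\phi=0$, which is impossible. Otherwise we center the coordinates at the nearest peak. The limit then satisfies $P_0\phi-pU^{p-1}\phi=\langle c,Z\rangle$ and $\int\phi Z=0$, where $Z=\zeta(-|y|^2)y$. The matrix $\int Z\otimes\nabla U$ is a nonzero multiple of the identity. So Lemma \ref{nondeg} gives first $c=0$ and then $\phi=0$. This proves the claim. The linear problem has index zero, and so it is uniquely solvable.

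A ball of radius $r$ contains $O((1+r)^n)$ peaks. Hence $W\leq Cw_1$, and the sum of the $U_i$ other than the nearest one is $O(e^{-\alpha d''})$. By (P1), the error $E=W^p-P_\ep W$ satisfies
\[
|E|\leq C\big(e^{-\alpha(p-1)d'-\alpha d''}+\ep^2e^{-\alpha d'}\big).
\]
Since $d''\geq\theta L/4$, it follows that $\|E\|_{w_1}\leq C\ep^{c_0}$ and $\|E\|_{w_2}\leq C$.

We must solve the linear problem with $\varrho=E+(W+\phi)_+^p-W^p-pW^{p-1}\phi$. For $|\phi|\leq C\ep^{c_0}$, this expression has Lipschitz constant $o(1)$ as a function of the value of $\phi$. The contraction principle in the norm $\|\cdot\|_{w_1}$ gives $\phi$ and its continuity. The linear estimate for $w_2$ then gives $\|\phi\|_{4,w_2}\leq C+o(1)\|\phi\|_{w_2}$, and the last bound follows.
\end{proof}

We now define the forces. Add an index $\infty$ with $d_\infty\equiv10L$, and put
\[
\omega_i=\prod_{j\neq i}\zeta(d_j-d_i),\qquad\chi_i=\omega_i\Big/\sum_j\omega_j .
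\]
This is a smooth partition of unity with bounded gradients. On the support of $\chi_i$ we have $d_i\leq d_j+1$ for all $j$. The \emph{force} on $x_i$ is the following vector, computed in normal coordinates at $x_i$:
\[
F_i=\int(P_\ep u-u_+^p)\,\chi_i\nabla u\,dy=\int\langle c_i,Z_i\rangle\nabla u\,dy\ \in T_{x_i}M .
\]
On the support of $Z_i$ we have $\nabla u=\nabla U+o(1)$. Therefore \emph{if all the $F_i$ vanish, then all the $c_i$ vanish and $u$ is a positive solution of \eqref{eq}}.

The Euclidean stress tensor
\[
\mathcal S_{kl}=\partial_k\Delta u\,\partial_lu-\Delta u\,\partial_{kl}u-b\,\partial_ku\,\partial_lu+\delta_{kl}\Big(\frac{(\Delta u)^2+b|\nabla u|^2+au^2}2-\frac{u_+^{p+1}}{p+1}\Big)
\]
satisfies $\partial_k\mathcal S_{kl}=(P_0u-u_+^p)\partial_lu$. In the same coordinates we define the \emph{flux} $\tau_{ij}\in T_{x_i}M$ by
\[
(\tau_{ij})_l=-\int\mathcal S_{kl}\,(\chi_j\partial_k\chi_i-\chi_i\partial_k\chi_j)\,dy .
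\]
It vanishes unless the supports of $\chi_i$ and $\chi_j$ meet, which forces $d_{ij}\leq21L$.

For nearby peaks, let $\nu_{ij}\in T_{x_i}M$ be the unit vector pointing to $x_j$, and let $\Pi$ be parallel transport along the segment joining them. Let $\rho_i=\min_{j\neq i}d_{ij}$ and $c_1=\theta^2/100$. We say that the pair $x_i,x_j$ is \emph{clear} if $d_{ij}\leq4L$ and every other peak is at distance at least $d_{ij}/2+4c_1L$ from the midpoint of the segment.

\begin{proposition}\label{flux}
There is $c\in(0,c_1]$, depending only on $\theta$, $p$ and $P_0$, such that the following holds for $\alpha=1-c/4$.
\begin{itemize}
\item[(i)] $\big|F_i-\sum_{j\neq i,\infty}\tau_{ij}\big|\leq L^C(\ep^3+\ep^2e^{-\alpha\rho_i})$.
\item[(ii)] $|\tau_{ij}|\leq L^Ce^{-\alpha d_{ij}}$ and $|\tau_{ij}+\Pi\tau_{ji}|\leq L^C\ep^2e^{-\alpha d_{ij}}$.
\item[(iii)] If the pair is clear, then $\tau_{ij}=f(d_{ij})\big(\nu_{ij}+O(\ep^c)\big)$.
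\end{itemize}
\end{proposition}

\begin{proof}
Three derivatives of $u$ are $O(e^{-\alpha d'})$, so $\mathcal S=O(e^{-2\alpha d'})$. Where the supports of $\chi_i$ and $\chi_j$ meet, $2d'\geq d_i+d_j-2\geq d_{ij}-2$. This gives the first part of (ii), and likewise $|\tau_{i\infty}|\leq\ep^3$. On balls of radius $O(L)$, the change of normal coordinates from $x_i$ to $x_j$ is within $O(\ep^2L^3)$, in $C^4$, of a Euclidean motion with linear part $\Pi$. Since $\chi_j\nabla\chi_i-\chi_i\nabla\chi_j$ is antisymmetric in $i$ and $j$, the second part of (ii) follows.

For (i), note that $\nabla\chi_i=\sum_j(\chi_j\nabla\chi_i-\chi_i\nabla\chi_j)$. Integration by parts and (P1) give
\[
F_i=\sum_{j\neq i}\tau_{ij}+\ep^2\int P_2u\,\chi_i\nabla u\,dy+O(L^C\ep^3).
\]
Let $d_i^*$ be the distance to the nearest peak other than $x_i$. On the support of $\chi_i$, in local $W^{4,2n}$ norms, $u$ and $U$ are $O(e^{-\alpha d_i})$, while $u-U=O(\ep^2+e^{-\alpha d_i^*})$ by the estimate for $w_2$. Also $d_i+d_i^*\geq\rho_i$, and $\chi_i=1$ for $d_i\leq\min\{\rho_i/2,10L\}-1$. So the last integral differs from $\int_{\re^n}P_2U\,\nabla U\,dy$ by at most $L^C(\ep^2+e^{-\alpha\rho_i})$. That integral is zero by parity.

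For (iii), put $d=d_{ij}$. We call a quantity \emph{negligible} if it is $O(\ep^{c_2}e^{-\alpha d})$ for some $c_2>0$ independent of $\alpha\in[\frac12,1)$. Let $z=d\nu_{ij}$, let $U^z=U(\cdot-z)$, and put $\hat W=U+U^z$. Let $\hat\chi$ be the function $\chi_i$ of the configuration consisting of $x_i$ and $x_j$ alone. Let $B$ be the ball of radius $c_1L$ about the midpoint.

Since the pair is clear, on $B$ we have $\chi_i=\hat\chi$ and $\chi_i+\chi_j=1$. On the part of $B$ where $\nabla\hat\chi\neq0$ we have $d_i,d_j\geq d/2-1$. There, in $C^3$,
\[
u-\hat W=O\big((\ep^{c_0}+\ep^{c_1})e^{-\alpha d/2}\big),
\]
and the term $u_+^{p+1}$ is negligible. Outside $B$, at points where $|d_i-d_j|\leq1$, the parallelogram law gives $d_i\geq d/2+c_1^2L/10$. So the contribution of the complement of $B$ to $\tau_{ij}$ is negligible, and the same is true if we replace $u$ by $\hat W$ and the vector field in the integrand by $\nabla\hat\chi$. We now integrate by parts in the quadratic part of the stress tensor of $\hat W$. Up to a negligible term,
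\[
\tau_{ij}=\int\hat\chi\,P_0\hat W\,\nabla\hat W=\int\hat\chi\,\big(U^p+(U^z)^p\big)(\nabla U+\nabla U^z).
\]
We have $d_j\geq d/2-1$ on the support of $\hat\chi$, and $d_i\geq d/2-1$ on that of $1-\hat\chi$. Since $p>1$ and $\int U^p\nabla U=0$, the last integral equals $\int U^p\nabla U^z$ up to a negligible term.

Finally $e^{-\alpha d}\leq\ep^{-4(1-\alpha)-o(1)}f(d)$. Lemma \ref{force} gives (iii) with $c=\min\{c_1,c_2/3,c'\theta/2\}$.
\end{proof}

From now on $c$ and $\alpha$ are fixed in this way.

\section{Closed geodesics with an orthogonal chord}\label{s5}

In this section lengths are measured in $g$.

\begin{definition}\label{scaffold}
We let $\mathcal U$ be the set of metrics $g$ which admit geodesics $\gamma$ and $\sigma$ as follows.
\begin{itemize}
\item[(S1)] $\gamma$ is a simple closed geodesic of unit speed, and its periodic Jacobi fields are multiples of $\dot\gamma$.
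\item[(S2)] $\sigma:[0,1]\to M$ is an embedded arc from $\gamma(0)$ to $\gamma(z_*)\neq\gamma(0)$. It meets $\gamma$ only at its endpoints, and does so orthogonally. The endpoints are not conjugate along $\sigma$.
\item[(S3)] Let $\ell(z,z')$ be the length of the geodesic near $\sigma$ from $\gamma(z)$ to $\gamma(z_*+z')$. The critical point $(0,0)$ of $\ell$ is nondegenerate, and $\ell_2:=\frac{d^2}{dz^2}\ell(z,z)\big|_{z=0}\neq0$.
\item[(S4)] For one choice of sign, the Jacobi field $Y$ along $\sigma$ with $Y(0)=\dot\gamma(0)$ and $Y(1)=\pm\dot\gamma(z_*)$ has no zeros.
\end{itemize}
\end{definition}

\begin{proposition}\label{generic}
The set $\mathcal U$ is open and nonempty. It is dense if $n\geq3$, or if $n=2$ and $\chi(M)\leq0$.
\end{proposition}

\begin{proof}
Openness follows from the implicit function theorem. For density we use two standard kinds of small conformal change $e^{2\varphi}g$ (compare \cite{Kl}). Both are supported near a short subarc that meets no other strand.

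(A) A curve which is $C^\infty$-close to a geodesic, and is itself geodesic outside such subarcs, can be made a geodesic. It suffices to take $\varphi=0$ on the curve, with normal gradient equal to the curvature vector.

(B) Let $\varphi=\frac12A_t(y,y)$ in Fermi coordinates near a geodesic, with $A_t$ symmetric. Then the curve remains a geodesic, and its Jacobi equation $Y''+RY=0$ becomes $Y''+(R-A)Y=0$.

\emph{Step 1: the curves when $n\geq3$.} By the Lyusternik-Fet theorem there is a prime closed geodesic. It has finitely many self-intersections. Near each of them we replace a strand by a nearby geodesic segment which misses the other strands, as is possible in dimension at least three. We reconnect it using (A). Repeating this we get a simple closed geodesic $\gamma$.

The energy on paths with both ends on $\gamma$ satisfies the Palais-Smale condition \cite{Gr}. If it had no nonconstant critical point, this path space would deform onto the constant paths. Then all the relative homotopy groups of $(M,\gamma)$ would vanish and $M$ would be homotopy equivalent to a circle, which is absurd. So there is a geodesic $\sigma$ orthogonal to $\gamma$ at both ends, and we take a shortest one. It does not retrace itself and is nowhere tangent to $\gamma$. If its ends coincide, we replace its last portion by the geodesic orthogonal to $\gamma$ at a nearby point, using (A). We then remove the finitely many remaining intersections as before.

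\emph{Step 2: the curves when $n=2$ and $\chi(M)\leq0$.} Let $\gamma$ be a shortest noncontractible closed curve; it is simple. Since $\pi_1(M)$ is not cyclic, there are paths with ends on $\gamma$ which are not homotopic into $\gamma$. Let $\sigma$ be a shortest one. It is orthogonal to $\gamma$, and its interior misses $\gamma$.

Suppose that $\sigma=\sigma_1\sigma_2\sigma_3$ with an interior loop $\sigma_2$. The path $\sigma_1\sigma_3$ is shorter than $\sigma$, and $\sigma_1\sigma_2^{-1}\sigma_3$ has the same length and has corners. So both are homotopic into $\gamma$. Then so is $\sigma\simeq(\sigma_1\sigma_3)(\sigma_1\sigma_2^{-1}\sigma_3)^{-1}(\sigma_1\sigma_3)$, a contradiction. Thus the interior of $\sigma$ is embedded.

The index form of $\sigma$ is nonnegative on all normal fields. A null field vanishing at the ends would therefore have zero derivative there. So the form is positive definite on fields vanishing at the ends. This property survives small perturbations, and by Sturm's theorem it implies (S4). If the ends of $\sigma$ coincide, they lie on opposite sides of $\gamma$, and we separate them as in Step 1.

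\emph{Step 3: nondegeneracy.} The remaining conditions in (S1)--(S3) say that four index forms on normal fields are nondegenerate. One is that of $\gamma$ on periodic fields. The others are that of $\sigma$, with boundary values zero, tangent to $\gamma$, or proportional to $(\dot\gamma(0),\dot\gamma(z_*))$. Apply (B) with $A=\lambda\psi\,\mathrm{Id}$, where $\psi\geq0$ is a bump function. This adds $\lambda\int\psi|Y|^2$ to each form. For nonreal $\lambda$ a null field vanishes on an interval, and hence everywhere. By the analytic Fredholm theorem the forms are nondegenerate outside a discrete set of $\lambda$.

\emph{Step 4: condition (S4) when $n\geq3$.} The zeros $t_0$ of $Y$ are interior and simple. Near each of them add to $Y$ a small multiple of a normal Jacobi field $Y_0$ with $0\neq Y_0(t_0)\perp Y'(t_0)$, and cut it off where $Y\neq0$. The new field $\tilde Y$ has no zeros. Moreover $\tilde Y''+R\tilde Y$ is small and is supported where $|\tilde Y|$ is bounded below. So it equals $A\tilde Y$ for a small symmetric $A$, and we apply (B).

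It remains to find one metric in $\mathcal U$ on $S^2$ and on $\re P^2$. In a hyperbolic pair of pants take a boundary geodesic and the simple orthogonal arc from it to itself. They satisfy (S1)--(S4), since all index forms are positive. After adding a collar they have a planar neighborhood, which we embed in $M$. We then extend the metric.
\end{proof}

\section{Networks of peaks}\label{s6}

Fix $g\in\mathcal U$. Choose an integer $K$ so large that
\[
\kappa:=\frac{1-\theta}{K+1}\leq\frac c4,\qquad\text{and put}\quad\eta=\frac\kappa{K+3}.
\]
We introduce lengths $r_k$, spacings $s_k$ and tolerances $\delta_0\gg\delta_1$:
\[
r_k=\ep^{-1+k\kappa},\quad\theta_k=\theta+(k+1)(3\kappa+2\eta),\quad s_k=\theta_kL,\quad\delta_0=\ep^{\kappa+\eta/2},\quad\delta_1=\ep^{\kappa+\eta}.
\]
Then $r_{K+1}=\ep^{-\theta}$, and $\theta\leq\theta_k<3$ for $-1\leq k\leq K+1$.

\subsection*{The graph}
A \emph{chain} with $J$ bonds is a sequence of peaks $x_0,\dots,x_J$, in which consecutive peaks are said to be \emph{bonded}. The chain of level $-1$ is closed. For any other chain, the ends $x_0$ and $x_J$ are called its \emph{feet} and belong to chains of lower level. Its own peaks are $x_1,\dots,x_{J-1}$. Let $\ell_\gamma,\ell_\sigma$ be the $g$-lengths of $\gamma,\sigma$, and put $m_k=\lfloor r_{k+1}/s_k\rfloor$ for $k\geq1$.

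\begin{itemize}
\item Level $-1$ consists of the \emph{root}, a closed chain with $J_{-1}=\lfloor\ell_\gamma r_0/s_{-1}\rfloor$ bonds. Put $l_*=\lfloor z_*J_{-1}/\ell_\gamma\rfloor$ and $m_*=\lfloor r_1/s_{-1}\rfloor$.
\item Level $0$ consists of the \emph{pin}. It joins the peaks $0$ and $l_*$ of the root and has $\lfloor\ell_\sigma r_0/s_0\rfloor$ bonds.
\item Level $1$ consists of two chains with $\lfloor\ell_\sigma r_0/s_1\rfloor$ bonds. They join the peaks $jm_*$ and $l_*\pm jm_*$ of the root, for $j=1,2$, with the sign of (S4). They are the first and second \emph{rails} of the \emph{ladder} of level $1$.
\item For $1\leq k\leq K$, each ladder of level $k$ carries $B=\lfloor\ep^{-2\kappa}/(20L)\rfloor$ ladders of level $k+1$. For $0\leq j<B$ put $l_j=\lceil r_{k-1}/(Ls_k)\rceil+10jm_k$. The first rail of the $j$-th new ladder joins the peaks with index $l_j$ on the two old rails, going from the first to the second. Its second rail joins the peaks with index $l_j+m_k$ in the same way. Both have $\lfloor r_k/s_{k+1}\rfloor$ bonds.
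\end{itemize}

There are $B^K$ ladders of level $K+1$. We choose any subset $\mathcal A$ of them and delete the others. The resulting graph is denoted by $\mathcal G_{\mathcal A}$.

\subsection*{The admissible positions}
For the root we take as reference curve $\bar c(l)=\gamma(z+l\ell_\gamma/J_{-1})$, with a parameter $z$. For any other chain we take the geodesic $\bar c:[0,J]\to M$ joining the actual positions of its feet. This is the one close to $\sigma$ at levels $0$ and $1$, and the shortest one at higher levels. Write $x_l=\exp_{\bar c(l)}\xi_l$. For the root, $z$ is determined by requiring $\xi_0\perp\dot\gamma$. For the other chains $\xi_0=\xi_J=0$.

Proceeding by induction on the level, let $\Omega_{\mathcal A}$ be the set of positions for which
\begin{equation}\label{tol}
|\xi_{l+1}-\xi_l|<\delta_0s_k\ \text{ on each chain of level }k,\qquad|\xi_0|<\delta_0r_0\ \text{ and }\ |z|<1/L\ \text{ on the root}.
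\end{equation}
Vectors are compared by parallel transport along $\bar c$. This is an open subset of a power of $M$. At each of its boundary points one of the inequalities \eqref{tol} is an equality.

\begin{lemma}\label{geom}
The following holds uniformly on $\overline\Omega_{\mathcal A}$.
\begin{itemize}
\item[(a)] The bonds of a chain of level $k$ have length $s_k(1+o(1))$, and their lengths differ from each other by $O(\delta_0L)$.
\item[(b)] Consider the ball of radius $100L$ about a peak, in normal coordinates divided by $L$. Up to a Euclidean motion and an error $o(1)$, its peaks are the points that it contains of one of the sets
\[
\theta_k\mathbb Z\,e\qquad\text{or}\qquad\theta_k\mathbb Z\,e\ \cup\ \theta_{k'}\mathbb N\,e',\qquad k<k',
\]
where $e,e'$ are orthonormal. Bonds join consecutive points of the line and of the half-line. The second case occurs only within distance $O(L)$ of a foot of a chain of level $k'$.
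\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{tol}, each bond agrees with the velocity of $\bar c$ up to a relative error $O(\delta_0)$. A chain of level $k\geq1$ has $O(r_{k-1}/L)$ bonds, so $|\xi_l|\leq C\delta_0r_{k-1}=o(r_k)$. On the pin $|\xi_l|=o(r_1)$. We also use that moving the feet displaces $\bar c$ by the Jacobi field with those boundary values, up to a relative error $o(1)$.

The feet of the $j$-th chain of level $1$ differ from those of the pin by $jr_1(\dot\gamma+o(1))$ and $\pm jr_1(\dot\gamma+o(1))$. So this chain is displaced from the pin by $jr_1(Y+o(1))$. Now $Y$ is normal to $\sigma$ and has no zeros, and $\sigma$ is embedded. Hence the three chains are at mutual distance at least a constant times $r_1$. By (S2) they approach the root only near their feet, where the angle is $\pi/2+o(1)$.

All the higher levels will lie in a normal chart about $\gamma(0)$ of radius $Cr_0/L=o(1/\ep)$. In this chart the metric is Euclidean and Jacobi fields are affine, up to relative errors $o(1)$. Let $e_k$ be the direction of $\dot\sigma(0)$ for odd $k$, and that of $\dot\gamma(0)$ for even $k$. We claim that in the chart, for every ladder of level $k$,
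\[
\text{the bonds have direction }e_k+o(1),\quad\text{and peaks of equal index differ by }r_k(e_{k+1}+o(1)).
\]
We have just seen this for $k=1$. Assume it for $k$. Then the chains of level $k+1$ have length $r_k(1+o(1))$ and direction $e_{k+1}+o(1)$. This gives (a) at level $k+1$, and right angles at the feet up to $o(1)$. If the indices of the feet of two such chains on one ladder differ by $i\geq m_k$, the chains are displaced by $is_k(e_k+o(1))$. This proves the claim for $k+1$. It also shows that the two chains are at distance at least $(1-o(1))is_k$.

It follows by downward induction that all the descendants of a ladder of level $k$ lie within $2r_k$ of a portion of its first rail. This portion lies at distance between $r_{k-1}/(2L)$ and $2r_{k-1}/L$ from the first foot. Since $r_k\ll r_{k-1}/L$, the descendants are far from the chains that carry the ladder. The first rails of different ladders with the same parent are at least $9r_k$ apart, so their descendants are far from each other too. Finally, the chains of level $2$ run between the offsets $r_1e_2$ and $2r_1e_2$ from the pin, so they and their descendants are far from the pin. Here ``far'' always means at a distance much larger than $L$. Distinct feet are also far from each other. This proves (b).
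\end{proof}

Thus the points of $\overline\Omega_{\mathcal A}$ are configurations. Since $\theta\leq\theta_k<\theta_{k'}<3$, elementary geometry in the two model sets gives three consequences.

\begin{itemize}
\item[(N1)] Every bonded pair is clear.
\item[(N2)] If $x_i,x_j$ lie on one chain, feet included, and are not bonded, then $\tau_{ij}=0$.
\item[(N3)] Any other pair with nonzero flux consists of a peak of a chain of some level $k'$ and a peak of the chain carrying one of its feet. There are $O(1)$ such pairs for each foot, and $|\tau_{ij}|\leq\ep^{\theta_{k'}+c}$.
\end{itemize}

For (N1), the worst case is the first bond of the half-line, where the margin is at least $\theta^2L/5$. For (N2), take a peak $x_l$ between $x_i$ and $x_j$. At any point with $d_i,d_j\leq11L$ we have
\[
d_l^2\leq\max\{d_i,d_j\}^2-d_{il}d_{lj}+o(L^2).
\]
So $\max\{d_i,d_j\}>d_l+1$ there, and the supports of $\chi_i$ and $\chi_j$ are disjoint. For (N3), we have $d_{ij}\geq(\theta_{k'}+\theta^2/8)L$, and we apply Proposition \ref{flux}(ii).

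\section{Equilibrium and the number of solutions}\label{s7}

On a chain of level $k$ write $\tau_l=\tau_{l,l+1}$, $\nu_l=\nu_{l,l+1}$ and $d_{(l)}=d(x_l,x_{l+1})$. By (N1) and Lemma \ref{geom},
\begin{equation}\label{tension}
\tau_l=f(d_{(l)})\big(\nu_l+O(\ep^c)\big),\qquad f(d_{(l)})=\ep^{\theta_k+o(1)} .
\end{equation}
At each of its own peaks we define the \emph{load} $\beta_l$ by
\[
F_l=\tau_l-\Pi\tau_{l-1}+\beta_l .
\]
The errors in \eqref{tension} are far too large to be summed along a chain. They cause no harm because the same $\tau_l$ appears in two consecutive equations. Only the loads accumulate.

\begin{lemma}\label{loads}
On a chain of level $k$ we have $\sum_l|\beta_l|\leq\ep^{\theta_k+\kappa+2\eta-o(1)}$.
\end{lemma}

\begin{proof}
At most $\ep^{-2\kappa}$ chains are attached to the given one. By \eqref{tension} and (N3), each contributes at most $\ep^{\theta_{k+1}-o(1)}$, and $\theta_{k+1}-2\kappa=\theta_k+\kappa+2\eta$. The pairs (N3) at the feet of the given chain contribute $O(\ep^{\theta_k+c})$, and $c>\kappa+2\eta$.

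By (N2), what remains are the errors in Proposition \ref{flux}(i) and (ii). They are at most $\ep^{-o(1)}(\ep^3+\ep^{2+\alpha\theta_k})$ for each peak. There are at most $\ep^{-1}$ peaks, so the second term sums to less than $\ep^{\theta_k+1/2}$. For $k\leq0$ the first term sums to at most $\ep^2$, which is enough. For $k\geq1$ it sums to at most $r_{k-1}\ep^3=\ep^{2+(k-1)\kappa}$. This is enough too, because
\[
\theta_k+\kappa+2\eta-(k-1)\kappa=\theta+(2k+5)\kappa+2(k+2)\eta\leq2-\theta+7\kappa<2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{zero}
For small $\ep$ and every $\mathcal A$, the vector field $F=(F_i)$ has a zero in $\Omega_{\mathcal A}$.
\end{proposition}

\begin{proof}
For $\lambda\in[0,1]$ put
\[
\tau^\lambda_l=(1-\lambda)f(d_{(l)})\nu_l+\lambda\tau_l,\qquad F^\lambda_l=\tau^\lambda_l-\Pi\tau^\lambda_{l-1}+\beta^\lambda_l .
\]
Here $\beta_l^\lambda=\lambda\beta_l$, except at the peak $0$ of the root, where
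\[
\beta_0^\lambda=\lambda\beta_0-(1-\lambda)\ep^{\theta_0}\ell_2z\,\nu_0 .
\]
These are continuous vector fields on $\overline\Omega_{\mathcal A}$, and $F^1=F$. The estimate \eqref{tension} and Lemma \ref{loads} remain valid for $\tau^\lambda$ and $\beta^\lambda$. In Steps 1 and 2 we show that a zero of $F^\lambda$ satisfies all the strict inequalities \eqref{tol}.

\emph{Step 1: the shape of the chains.} At a zero, each $\tau_l^\lambda$ differs from the parallel transport of $\tau_0^\lambda$ along the polygon by at most $\sum|\beta_l^\lambda|\leq\delta_1|\tau_0^\lambda|$. By \eqref{tension}, the directions $\nu_l$ are within $O(\delta_1)$ of a parallel field. Since $f'/f\to-1$, we also have $d_{(l)}=d_{(0)}+O(\delta_1)$.

Regard the polygon as a curve $x:[0,1]\to(M,g)$, parametrized proportionally to the index, and let $\ell_0=O(1)$ be its $g$-length. Then $\dot x=V+O(\delta_1\ell_0)$, where $V$ is parallel along $x$. By Gronwall's inequality, $(x,V)$ stays within $O(\delta_1\ell_0)$ of the geodesic with initial data $(x(0),V(0))$.

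Suppose the chain is not the root. Then this geodesic ends within $O(\delta_1\ell_0)$ of the second foot, and by \eqref{tol} its initial velocity is close to that of $\bar c$. The exponential map is uniformly invertible there, by (S2) at levels $0$ and $1$, and because $\bar c$ is short at higher levels. So the polygon is $O(\delta_1\ell_0)$-close to $\bar c$ in position and velocity. That is, $|\xi_{l+1}-\xi_l|\leq C\delta_1s_k<\delta_0s_k$.

For the root, the geodesic closes up in position and velocity up to $O(\delta_1)$. By (S1), the linearized closing condition is injective on initial data with $\xi_0\perp\dot\gamma$. So the initial data are within $O(\delta_1)$ of those of $\bar c$. Hence $|\xi_0|\leq C\delta_1r_0$ and $|\xi_{l+1}-\xi_l|\leq C\delta_1s_{-1}$.

\emph{Step 2: the parameter $z$.} On the root we have $\Pi\tau_{l-1}^\lambda=\tau^\lambda_l+\beta_l^\lambda$. We take norms and sum around the closed chain. The norms of the $\tau^\lambda_l$ cancel, and we get
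\begin{equation}\label{slide}
\sum_l\langle\beta_l^\lambda,\nu_l\rangle=O\Big(\delta_1\sum_l|\beta_l^\lambda|\Big).
\end{equation}
Let $t=\ep^{\theta_0+o(1)}$ be the value of $f$ on the first bond of the pin. Up to a relative error $O(\delta_0L)$, the pin pulls each of its feet with strength $t$ along its reference geodesic. The feet are within $g$-distance $O(\delta_0)$ of $\gamma(z)$ and $\gamma(z_*+z)$. By the first variation formula, the components of these two forces along the root add up to
\[
-t\Big(\frac d{dz}\ell(z,z)+O(\delta_0L)\Big)=-t\big(\ell_2z+O(L^{-2})\big).
\]
As in the proof of Lemma \ref{loads}, the other contributions to the $\beta_l$ on the root have total size at most $\ep^\kappa t$. So \eqref{slide} reads
\[
\big(\lambda t+(1-\lambda)\ep^{\theta_0}\big)\big(\ell_2z+O(L^{-2})\big)=0 .
\]
By (S3), $|z|\leq CL^{-2}<1/L$.

\emph{Step 3: the index.} It follows that the index of $F^\lambda$ on $\Omega_{\mathcal A}$ does not depend on $\lambda$. We compute it for $\lambda=0$. The map $v\mapsto f(|v|)v/|v|$ is a diffeomorphism onto its image for large $|v|$, and it commutes with parallel transport. So at every peak other than the peak $0$ of the root, the equation $F_l^0=0$ says that the two adjacent bonds form one geodesic and have equal length.

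In particular all the bonds of the root have the same length. The equation at the peak $0$ then forces $z=0$, and says that there is no corner at that peak either. By (S1) and (S2), the only zero of $F^0$ is the one with $z=0$ and all $\xi_l=0$.

The same reasoning applies to the linearized equations at this zero. An element of the kernel has zero variation in $z$. It defines a periodic Jacobi field along $\gamma$ which is normal at $\gamma(0)$, and so it vanishes on the root. By induction on the level, on each further chain it defines a Jacobi field vanishing at both feet, which is zero. Thus the zero is nondegenerate and the index is $\pm1$.
\end{proof}

For each $\mathcal A$ we have obtained a positive solution $u_{\mathcal A}$ of \eqref{eq}. It satisfies
\begin{equation}\label{profile}
u_{\mathcal A}(x_i)=U(0)+o(1),\qquad\max u_{\mathcal A}=U(0)+o(1),\qquad u_{\mathcal A}\leq Ce^{-\alpha d'} .
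\end{equation}
Write $\mathcal A\sim\mathcal A'$ if there is a graph isomorphism from $\mathcal G_{\mathcal A}$ to $\mathcal G_{\mathcal A'}$ which preserves the levels of the bonds.

\begin{lemma}\label{distinct}
Each equivalence class has at most four elements. If $\mathcal A\not\sim\mathcal A'$, then $\|u_{\mathcal A}-u_{\mathcal A'}\|_\infty\geq U(0)/4$, and the corresponding metrics on $M\times X$ are not homothetic.
\end{lemma}

\begin{proof}
An isomorphism restricts to a symmetry of the root that preserves the pair of feet of the pin. There are at most four such symmetries. Distinct chains have distinct feet, so by induction on the level the symmetry and $\mathcal A$ determine $\mathcal A'$.

Next, the graph can be read off from the distances between peaks. By Lemma \ref{geom}, a bonded pair has $d_{ij}\leq3L$, and $\max\{d_{il},d_{jl}\}\geq d_{ij}-o(L)$ for every third peak $x_l$. A non-bonded pair with $d_{ij}\leq4L$ admits a third peak with $\max\{d_{il},d_{jl}\}\leq d_{ij}-c_1L$. The length of a bond determines its level. So $\mathcal A\sim\mathcal A'$ as soon as there is a bijection between the two sets of peaks which, together with its inverse, changes distances up to $10L$ by $O(1)$.

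If $\|u_{\mathcal A}-u_{\mathcal A'}\|_\infty<U(0)/4$, then \eqref{profile} provides such a bijection.

Now suppose that the two metrics are homothetic. They have the same nonzero constant curvature, so there is an isometry $\Psi$ between them. It is a conformal transformation of $\g=g_\ep+h$. The Weyl tensor $\mathcal W$ of $\g$ has norm $\omega+O(\ep^2)$, where $\omega:X\to\re$ is the norm of the Weyl tensor of $\re^n\times X$. We have $\omega>0$, because the Weyl sectional curvature of a plane in $\re^n$ is $\scal_h/((N-1)(N-2))$.

The map $\Psi$ preserves the conformally invariant metric $|\mathcal W|\g$. So its conformal factor with respect to $\g$ is bounded above and below, and $C^{-1}u_{\mathcal A}\leq u_{\mathcal A'}\circ\Psi\leq Cu_{\mathcal A}$. By \eqref{profile}, $\Psi$ sends the fiber over each peak to within bounded distance of the fiber over a peak, and so does $\Psi^{-1}$. The distance in $|\mathcal W|\g$ between points lying over $x$ and $x'$ is
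\[
(\min\omega)^{1/2}\big(1+O(\ep^2)\big)d(x,x')+O(1).
\]
Hence $\Psi$ induces a bijection of the required kind.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{yamabe}]
The statements about $\mathcal U$ are Proposition \ref{generic}. By Proposition \ref{zero} and Lemma \ref{distinct} there are at least $2^{B^K}/4$ pairwise non-homothetic solutions. We have
\[
B^K=\ep^{-2K\kappa+o(1)},\qquad2K\kappa=2-2\theta-2\kappa>2-3\theta .
\]
It suffices to choose $\theta\leq\delta/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
For $A_0\geq2U(0)$ and $\rho\leq U(0)/4$, the lower bound follows from \eqref{profile} and Lemma \ref{distinct}. For the upper bound, elliptic estimates show that solutions bounded by $A_0$ have gradient at most some constant $C$ in the metric $g_\ep$. Take a $\rho/(8C)$-net of $(M,g_\ep)$ with $O(\ep^{-n})$ points. Round the values of each solution on the net to multiples of $\rho/4$. Two solutions with the same rounded values are less than $\rho$ apart. Hence $\log\mathcal N(\ep)=O(\ep^{-n})$, and $n=2$.
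\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMR} S. Alarc\'on, S. Masn\'u, P. Montero, C. Rey, \emph{Concentration phenomena for conformal metrics with constant $Q$-curvature}, arXiv:2402.14675.

\bibitem{APR} S. Alarc\'on, J. Petean, C. Rey, \emph{Multiplicity results for constant $Q$-curvature conformal metrics}, arXiv:2306.06567.

\bibitem{AMPW} W. Ao, M. Musso, F. Pacard, J. Wei, \emph{Solutions without any symmetry for semilinear elliptic problems}, J. Funct. Anal. 270 (2016).

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, \emph{An optimal bound on the number of interior spike solutions for the Lin-Ni-Takagi problem}, J. Funct. Anal. 265 (2013).

\bibitem{BPS} R. Bettiol, P. Piccione, Y. Sire, \emph{Nonuniqueness of conformal metrics with constant $Q$-curvature}, Int. Math. Res. Not. (2021).

\bibitem{BCSN} D. Bonheure, J.-B. Casteras, E. Moreira dos Santos, R. Nascimento, \emph{Orbitally stable standing waves of a mixed dispersion nonlinear Schr\"odinger equation}, SIAM J. Math. Anal. 50 (2018).

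\bibitem{BN} D. Bonheure, R. Nascimento, \emph{Waveguide solutions for a nonlinear Schr\"odinger equation with mixed dispersion}, in Contributions to Nonlinear Elliptic Equations and Systems, Birkh\"auser, 2015.

\bibitem{BM} A. Butscher, R. Mazzeo, \emph{CMC hypersurfaces condensing to geodesic segments and rays in Riemannian manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 11 (2012).

\bibitem{FL} R. Frank, E. Lenzmann, \emph{Uniqueness of non-linear ground states for fractional Laplacians in $\re$}, Acta Math. 210 (2013).

\bibitem{GKW} L. Gong, S. Kim, J. Wei, \emph{Compactness and non-compactness theorems of the fourth- and sixth-order constant $Q$-curvature problems}, arXiv:2502.14237.

\bibitem{Gr} K. Grove, \emph{Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics}, J. Differential Geom. 8 (1973).

\bibitem{GM} M. Gursky, A. Malchiodi, \emph{A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature}, J. Eur. Math. Soc. 17 (2015).

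\bibitem{HY} F. Hang, P. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016).

\bibitem{JP} J. Julio-Batalla, J. Petean, \emph{Global bifurcation for Paneitz type equations and constant $Q$-curvature metrics}, arXiv:2312.01226.

\bibitem{Ka} N. Kapouleas, \emph{Complete constant mean curvature surfaces in Euclidean three-space}, Ann. of Math. 131 (1990).

\bibitem{Kar} S. Karlin, \emph{Total Positivity}, Stanford University Press, 1968.

\bibitem{Kl} W. Klingenberg, \emph{Lectures on Closed Geodesics}, Springer, 1978.

\bibitem{KKS} N. Korevaar, R. Kusner, B. Solomon, \emph{The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. 30 (1989).

\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\re^n$}, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, \emph{On the number of interior peak solutions for a singularly perturbed Neumann problem}, Comm. Pure Appl. Math. 60 (2007).

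\bibitem{Ma} A. Malchiodi, \emph{Some new entire solutions of semilinear elliptic equations on $\re^n$}, Adv. Math. 221 (2009).

\bibitem{P} J. Petean, \emph{Multiplicity results for the Yamabe equation by Lusternik-Schnirelmann theory}, J. Funct. Anal. 276 (2019).

\bibitem{RR} C. Rey, J. M. Ruiz, \emph{Multipeak solutions for the Yamabe equation}, J. Geom. Anal. 31 (2021).

\bibitem{S} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989.

\bibitem{V} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. 61 (2024).

\bibitem{WZ} J. Wei, C. Zhao, \emph{Non-compactness of the prescribed $Q$-curvature problem in large dimensions}, Calc. Var. Partial Differential Equations 46 (2013).

\end{thebibliography}
\end{document}
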